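# Duality and the Exact Stiffness Transitions of Glassy Networks

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Constraint counting places the stiffness transition of a covalent network near average coordination 2.40, and simulations indicate that self-organization splits this transition in two. Here the first statement is made exact, and the second is proved, for disordered Ge–Se networks with stretching and bending constraints in three-dimensional space. When Se chains of random length join the Ge atoms into a square layer, a duality exchanges floppy modes and redundant constraints. For a broad class of chain statistics, including every random mixture of chains of one, two and three atoms, the thresholds for rigidity and stress are then both exactly 12/5. In the layer, and also on the space-filling diamond skeleton, an arbitrarily small energy cost for stress opens an intermediate phase in the ground state. In the layer its edges obey $1/(r_1-2)+1/(r_2-2)=5$.

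"A frame is a system of lines connecting a number of points," wrote Maxwell in 1864 [1], and he judged its stiffness by comparing the two numbers. Phillips and Thorpe [2] made the same comparison for atoms and bonds, and found that the balance is struck at $\langle r\rangle=12/5$. Boolchand, Lucovsky, Phillips and Thorpe [3] surveyed the consequences. The count is accurate to about 1%, simulation giving 2.39. Real glasses show two transitions, which enclose a rigid but unstressed intermediate phase. Taken together, the measured windows are centered on 2.40, and those authors regarded this as partly accidental.

Can the count ever locate the transition exactly? It ignores the redundant constraints in a floppy network and the floppy pockets in a rigid one, and on the triangular lattice it predicts coordination 4 where simulation finds 3.96 [4]. Exact thresholds are known for Bethe lattices [5], hierarchical lattices [6] and random graphs [7], and for braced isostatic lattices that stiffen at vanishing brace density [8]. (A recent derivation of 2.40 on tree-like graphs [9] treats the connectivity of the highly coordinated atoms.) Rigorous work on diluted lattices concerns existence, uniqueness and boundary conditions [10]. To our knowledge no exact threshold has been established for a disordered covalent network on a finite-dimensional lattice. The intermediate phase likewise rests on simulations [11–13] and mean-field models [14].

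Our networks are built on a four-coordinated skeleton, either the square lattice (a layer) or the diamond lattice (a bulk solid). Each site holds a Ge atom. Each link $e$ is a chain of $j_e$ Se atoms, with $j_e=0$ denoting a Ge–Ge bond; the importance of chain-length disorder was recognized in [13]. The skeleton fixes only the topology. The atoms occupy generic positions in three-dimensional space, and all bond lengths and bond angles are constrained. There are two links per site, so mean chain length $\bar j$ gives the composition $\mathrm{GeSe}_{2\bar j}$ and

$$\langle r\rangle=2+\frac{2}{1+2\bar j}.\tag{1}$$

A *sample* is the connected piece of network cut out by a large box. A link is *rigid* if its two Ge atoms move as one body in every infinitesimal motion of the sample, and *floppy* otherwise. It is *stressed* if it carries a load in some state of self-stress. (As usual, only five angles are counted at a Ge atom.) Rigidity or stress *percolates* if the links that are rigid or stressed in all sufficiently large samples form an infinite cluster. In the models below this has probability zero or one, by ergodicity.

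A link will turn out to impose $w_e=5-j_e$ net constraints, its *weight*. We let the weights range from $m$ to $M$, where $(m,M)$ is $(1,5)$ or $(2,4)$. For two distributions on this range, write $\mu\succ\nu$ if $\mu(w\ge a)>\nu(w\ge a)$ for each $a=m+1,\dots,M$. Let $\hat\mu$ be the image of $\mu$ under the reflection $w\to6-w$, that is, $j\to4-j$.

**Theorem 1.** *Give the links of the square layer independent weights with distribution $\mu$. If $\mu\succ\hat\mu$, both rigidity and stress percolate. If $\hat\mu\succ\mu$, neither does. If $\mu=\hat\mu$, stress does not percolate.*

*In particular, both percolate for $\langle r\rangle>12/5$, and neither does for $\langle r\rangle<12/5$, in each of these cases:*

*(a) the chain lengths have any distribution on $1,2,3$;*

*(b) the lengths $j=0,\dots,4$ have probabilities proportional to $b_jz^j$, where $z>0$, $b_j=b_{4-j}\ge0$ and $b_0>0$.*

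Case (b) includes the binomial distribution and the truncated geometric distribution, which has maximal entropy at given composition.

To vary the composition continuously, give each link $M-m$ *slots*, each holding one removable Se atom. A full link has weight $m$, and vacating a slot shortens the chain and adds one to the weight. Slot $i$ has a quenched binding energy $U_i\in(0,1)$. Different links are independent and statistically identical. The energies within one link may have any positive joint density invariant under $U\to1-U$, independent uniform energies being the simplest choice.

The *random network* at parameter $p$ has the slots $X_p=\{i:U_i\le p\}$ vacant. Its weight distribution satisfies $\mu_{1-p}=\hat\mu_p$, and $\mu_{p'}\succ\mu_p$ for $0\le p<p'\le1$. Let $f(p)$ and $s(p)$ be its limiting numbers of floppy modes and redundant constraints per link.

**Theorem 2.** *On either skeleton the random network has a single transition. There is a $p_c\in(0,1)$ such that neither rigidity nor stress percolates for $p<p_c$, and both percolate for $p>p_c$. In the layer $p_c=1/2$, and*

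$$f(p)=s(1-p),\qquad f(1/2)=s(1/2)>0.\tag{2}$$

Thus the count of floppy modes is wrong by an extensive amount at the very point where it gives the threshold exactly.

Self-organization enters through a cost $K>0$ for each redundant constraint, as in [14]. If a sample with vacant slots $X$ has $S(X)$ redundant constraints, its energy is

$$H(X)=\sum_{i\in X}(U_i-\lambda)+K\,S(X).\tag{3}$$

The chemical potential $\lambda$ sets the composition. The *self-organized network* is the ground state of (3) in each sample.

**Theorem 3.** *On either skeleton, and for every $K>0$, the self-organized network has two transitions, at coordinations $r_1<r_2$. Below $r_1$ nothing percolates, between $r_1$ and $r_2$ rigidity percolates but stress does not, and above $r_2$ both percolate. The edges are given by (1) with*

$$\bar j_1=2+f(p_c)-s(p_c-K),\qquad \bar j_2=2+f(p_c+K)-s(p_c).\tag{4}$$

*If $K\ge\max(p_c,1-p_c)$, then $r_1<12/5<r_2$. In the layer, for every $K>0$, the edges lie at $\mathrm{GeSe}_{4\pm2\Delta}$ with $\Delta=s(1/2)-s(1/2-K)>0$, so that*

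$$\frac1{r_1-2}+\frac1{r_2-2}=5.\tag{5}$$

The proofs begin by turning mechanics into counting. Regard each atom as a body with six degrees of freedom, and each bond as a hinge that removes five. This is equivalent to stretching and bending constraints when every atom has at least two neighbors. The molecular theorem of Katoh and Tanigawa [15] states that, at generic positions, the number of floppy modes (rigid-body motions excluded) is

$$F=\max_{\mathcal P}\,\bigl[6(|\mathcal P|-1)-5\,(\text{number of bonds between parts of }\mathcal P)\bigr],$$

where $\mathcal P$ runs over partitions of the atoms.

Let $\rho(B)$ be the number of edges in a spanning forest of an edge set $B$. Subtracting Maxwell's count from $F$ gives the number of redundant constraints, $S=\max_B[5|B|-6\rho(B)]$, where $B$ runs over sets of bonds. If $B$ contains only part of a chain, those bonds lie on no cycle of $B$, and dropping each one gains $6-5=1$. So only unions of complete chains matter. Relative to a single skeleton edge, a chain with $j$ Se atoms adds $j$ to both $|B|$ and $\rho(B)$. For a sample with link set $E$ we therefore have

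$$S=\max_{A\subseteq E}\phi_w(A),\qquad \phi_w(A)=w(A)-6\rho(A),\qquad F=S+6\rho(E)-w(E),\tag{6}$$

where $w(A)$ is the total weight of $A$ and $\rho$ now refers to the skeleton. A maximizing set will be called *optimal*.

This optimization problem has appeared elsewhere: it is the large-$q$ limit of the random-bond Potts model [16], with couplings $w_e/6$. The transition of that model is customarily placed at its self-dual point [17]. Self-duality alone does not exclude two transitions placed symmetrically about that point, and Theorem 3 shows that this can happen. Most of our work goes into excluding it for random networks.

**Lemma 1.** *Let $u\le w$ be nonnegative integer weights on a finite graph. If $A$ is optimal for $u$ and $B$ for $w$, then $A\cap B$ is optimal for $u$ and $A\cup B$ for $w$.*

*Proof.* The forest rank is submodular: $\rho(A\cap B)+\rho(A\cup B)\le\rho(A)+\rho(B)$. Hence

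$$\phi_u(A\cap B)+\phi_w(A\cup B)\ge\phi_u(A)+\phi_w(B)+(w-u)(A\setminus B).$$

Neither term on the left can exceed its counterpart on the right, so both attain their maxima. ∎

There is therefore a smallest optimal set $A^-$ and a largest $A^+$, and both grow with the weights (compare the brick partitions of [18]). Since $\phi$ is an integer, we have three rules:

(i) Raising $w_e$ by one raises $S$ by one if $e\in A^+$, and otherwise leaves it unchanged.

(ii) Lowering $w_e$, or deleting $e$, lowers $S$ exactly when $e\in A^-$.

(iii) An extra link of weight one between sites $x$ and $y$ raises $S$ by one if $A^+$ joins $x$ to $y$, and otherwise leaves it unchanged.

By (ii), $A^-$ is the set of stressed links. Similarly $A^+$ is the set of rigid links. Indeed, each component of $A^+$ maximizes $\phi$ among its own subsets, so by (6) it has no floppy mode. Conversely, if $A^+$ does not join $x$ to $y$, then by (iii) and (6) an extra chain of four Se atoms between them removes a floppy mode. That would be impossible if $x$ and $y$ already moved as one body.

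We also need clamped boundaries. For a finite link set $E$, merge into one site all the sites that touch links outside $E$. Quantities computed in this *wired* graph carry a bar. Deleting a link is equivalent to giving it weight 0, since including such a link never raises $\phi$. Merging two sites is equivalent to joining them with weight 6, since including such a link never lowers $\phi$.

Lemma 1 now shows that $A^+\subseteq\bar A^+$. It also shows that, as $E$ grows, a given link can only enter $A^-$ or $A^+$, and can only leave $\bar A^+$. The three limits

$$T\subseteq R\subseteq\bar R$$

are the stressed, rigid and wired-rigid links of the infinite network. They increase with the weights and do not depend on the shapes of the samples. For independent, identically distributed weights they have the statistical symmetries of the skeleton, and their increasing events are positively correlated by Harris's inequality [19].

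**Lemma 2.** *There is a radius $L$ such that the set $Q(e)$ of links within distance $L$ of $e$ has two properties. If all its weights are at least 4, then $e$ is stressed in every sample containing $Q(e)$. If all are at most 2, then $e$ is floppy in every sample.*

*Proof.* A large box of $n$ sites contains more than $3n/2$ links and meets fewer than $3n$. With weight 4, the links it contains have $\phi>0$, so one of them belongs to $A^-$. With weight 2, the links it meets have wired rank at least $n$, and hence $\bar\phi<0$, so one of them is missing from $\bar A^+$. All links of either skeleton are equivalent by symmetry, and monotonicity completes the proof. ∎

How far can a clamped boundary make itself felt? The next lemma uses the familiar comparison of surface and volume, applied to planar rigidity in [10]. For a distribution $\nu$ put $\nu_t=(1-t)\nu+t\delta_M$, where $\delta_M$ is concentrated at $M$. Write $\mathbb P_t$ and $\mathbb E_t$ for independent weights drawn from $\nu_t$.

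**Lemma 3.** *Suppose $\nu(M)>0$. For almost every $t\in(0,1)$, with probability one, any two sites lying in infinite clusters of $\bar R$ are joined in $R$.*

*Proof.* Let $D$ be the event that the conclusion fails for fixed sites $x,y$. In a large sample put $G(w)=\bar S(w)-S(w)$. This lies between zero and six times the number of surface sites. It increases with every weight, by (i) and $A^+\subseteq\bar A^+$. The same holds for $G'$, the corresponding function with an extra link of weight one between $x$ and $y$.

Let $Q$ be the union of the sets $Q(e)$ along a path from $x$ to $y$, and let $w^Q$ be $w$ raised to $M$ on $Q$. On $D$, the two sites are joined in the wired sample but not in the free one, so $G'(w)=G(w)+1$ by (iii). For $w^Q$ they are joined in both, so $G'(w^Q)=G(w^Q)$. Hence $G(w^Q)\ge G(w)+1$ on $D$.

Raise the links of $Q$ one at a time. Setting the earlier links to $M$ is the same as conditioning on an event of probability at least $\nu(M)^{|Q|}$. Since all increments are nonnegative,

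$$\mathbb P_t(D)\le\nu(M)^{-|Q|}\sum_{e\in Q}\mathbb E_t\bigl[G(w^{\{e\}})-G(w)\bigr].$$

Summed over all links of the sample, these expectations give $(1-t)\,d\mathbb E_tG/dt$. Add the inequalities for all translates of $Q$ inside the sample; each link appears at most $|Q|$ times. Integrating over $t$ bounds $\int_0^1\mathbb P_t(D)\,dt$ by a constant times the ratio of surface to volume. The integral is therefore zero, and there are only countably many pairs $x,y$. ∎

The next lemma explains why random networks have no intermediate phase. A long rigid connection without stress depends on many individual links, so it cannot survive a small amount of random damage.

**Lemma 4.** *On either skeleton, suppose that $\nu(M)>0$, that $\bar R$ percolates under $\nu$, and that $\mu\succ\nu$. Then $T$ percolates under $\mu$.*

*Proof.* Choose a small $t$ for which Lemma 3 holds and $\mu\succ\nu_t$. Draw $w$ from $\mu$, and obtain $u\le w$ by resetting each weight to $m$ independently with probability $c>0$. For small $c$ the distribution of $u$ still dominates $\nu_t$. Let $\theta>0$ be the $\nu_t$-probability that the origin $o$ lies in an infinite cluster of $\bar R$. Lemma 3, Harris's inequality and monotonicity give

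$$\mathbb P\bigl(R(u)\text{ joins }o\text{ to }y\bigr)\ge\theta^2\quad\text{for all }y.\tag{7}$$

Suppose that all clusters of $T(w)$ are finite. Let $d(y)$ be the least number of links outside $T(w)$ on a skeleton path from $o$ to $y$. Only finitely many sites have $d(y)$ below any given bound, so $d(y)\to\infty$ as $y\to\infty$.

Work in a sample in which $A^+(w)$ joins $o$ to $y$; otherwise $A^+(u)$ cannot join them. Let $A$ and $B$ be two $w$-optimal sets joining them. By Lemma 1, equality holds in the submodular inequality for $A$ and $B$. Applying that inequality after adding an extra link $\epsilon=oy$ to both gives

$$\rho\bigl((A\cap B)+\epsilon\bigr)\le\rho(A)+\rho(B)-\rho(A\cup B)=\rho(A\cap B).$$

So $A\cap B$ also joins $o$ to $y$. There is thus a smallest $w$-optimal set joining them. Choose in it a path $\gamma$ from $o$ to $y$, depending only on $w$.

If $A^+(u)$ joins $o$ to $y$, then $A^+(u)\cup A^-(w)$, which is $w$-optimal by Lemma 1, contains $\gamma$. Every link of $\gamma$ outside $T(w)$ must then be rigid for $u$. There are at least $d(y)$ such links, and at least $d(y)/C$ of them have disjoint sets $Q(e)$, for a constant $C$. Each such set is entirely reset with probability $c'=c^{|Q(e)|}$, independently, and this makes its link floppy by Lemma 2.

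Letting the sample grow, we find that the left side of (7) is at most $\mathbb E(1-c')^{d(y)/C}$. This tends to zero, a contradiction. ∎

We come now to the symmetry of the layer. Exchanges of motions and stresses have a long history in statics, a recent example being the swapping of blocks and holes in polyhedra [20]. Here the exchange turns one Ge–Se network into another. Put a new Ge atom in each face of the square lattice, and across each chain $e$ of $j$ atoms draw a chain $e^*$ of $4-j$ atoms. Its weight is $w^*_{e^*}=6-w_e$.

**Lemma 5.** *For a square sample, $F(E,w)=\bar S(E^*,w^*)$. In the infinite layer, $e\in T(w)$ exactly when $e^*\notin\bar R(w^*)$.*

*Proof.* The wired graph on $E^*$ is the planar dual of the sample. Euler's formula gives $\bar\rho((E\setminus A)^*)=|E\setminus A|+\rho(A)-\rho(E)$, and so

$$\bar\phi_{w^*}\bigl((E\setminus A)^*\bigr)=\phi_w(A)+6\rho(E)-w(E).$$

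Maximizing over $A$ proves the first statement. Complementation takes the smallest optimal set to the largest dual optimal set, and letting the sample grow proves the second. ∎

To show that the transition occurs at the self-dual point, we combine crossing estimates with a sharp-threshold inequality, following the modern proofs of Kesten's theorem and its extensions [21]. Let $\mathcal C(a,b)$ be the event that $[-a,a]\times[-b,b]$ is crossed from left to right. Two published results are needed.

The first is due to Köhler-Schindler and Tassion [22]. For each $\alpha\ge1$ there is an increasing homeomorphism $\psi_\alpha$ of $[0,1]$ such that

$$\mathbb P(\mathcal C(\alpha n,n))\ge\psi_\alpha\bigl(\mathbb P(\mathcal C(n,\alpha n))\bigr)\quad\text{for all }n\ge1.\tag{8}$$

This holds for every random set of links that has the symmetries of the square lattice and positively correlated increasing events.

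The second is Talagrand's inequality, in its form for finite product spaces [23]. Let $g$ be a function of finitely many independent weights, and let $\partial_eg$ be $g$ minus its average over $w_e$. Then

$$\operatorname{Var}g\le C\sum_e\frac{\|\partial_eg\|_2^2}{1+\log\bigl(\|\partial_eg\|_2/\|\partial_eg\|_1\bigr)},\tag{9}$$

where $C$ depends only on a lower bound for the nonzero probabilities of a single weight.

Rigidity is nonlocal, so we have no direct bound on the influence of one link on a crossing. We avoid needing one by averaging over translations, a device borrowed from first-passage percolation [24].

**Lemma 6.** *In the layer, suppose $\nu=\hat\nu$ and $\nu(M)>0$. Then $\bar R$ percolates under $\nu_t$ for every $t\in(0,1/2]$.*

*Proof.* All crossings here use $\bar R$. At $t=0$, either a $(2n+1)\times2n$ rectangle is crossed lengthwise, or it is blocked by a lengthwise crossing of a congruent dual rectangle. By Lemma 5, with the two lattices interchanged, the blocking path lies in $T(w^*)\subseteq\bar R(w^*)$. Since $w^*$ is distributed like $w$, the crossing probability is at least $1/2$. So $\mathbb P_0(\mathcal C(n,11n))\ge1/2$, and (8) and monotonicity give

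$$\mathbb P_t(\mathcal C(11n,n))\ge\psi_{11}(1/2)>0\quad\text{for all }n\ge1,\ t\ge0.\tag{10}$$

Next let $\mathcal A$ be an increasing event depending on finitely many weights. Let $I_e$ be the probability that $\mathcal A$ occurs with $w_e=M$ but not with $w_e=m$, and put $I=\sum_eI_e$. Differentiating the product measure gives $d\mathbb P_t(\mathcal A)/dt\ge\nu(m)I$, where $\nu(m)=\nu(M)>0$.

For $n\ge2$, let $g$ be the average of the indicators of the translates $\mathcal A+x$, over lattice vectors $x\in[-n,n]^2$. The numbers $\beta_e=\|\partial_eg\|_1$ satisfy

$$\sum_e\beta_e\le I,\qquad \beta_e\le\frac{I}{(2n+1)^2},\qquad \|\partial_eg\|_2^2\le\beta_e.$$

Each term of (9) increases with $\|\partial_eg\|_2$, so it is at most $\beta_e/(1+\frac12\log(1/\beta_e))$. If $I\le n$, then $\beta_e\le1/n$ and $\operatorname{Var}g\le2CI/\log n$. If $I>n$, then trivially $\operatorname{Var}g\le I/\log n$. Thus for $0\le t_1<t_2\le1/2$,

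$$\mathbb P_{t_2}(\mathcal A)-\mathbb P_{t_1}(\mathcal A)\ge c\log n\int_{t_1}^{t_2}\operatorname{Var}_t g\;dt,\tag{11}$$

with $c>0$ depending only on $\nu$. A crossing by $\bar R$ is the pointwise limit of crossings by $\bar A^+$ in growing samples, and the same holds for each translate. By bounded convergence, (11) therefore applies to crossings by $\bar R$.

Put $\mathcal C_k=\mathcal C((11-k)n,(1+k)n)$ and $q_k(t)=1-\mathbb P_t(\mathcal C_k)$, for $k=0,\dots,3$. For $k=1,2$ and $x\in[-n,n]^2$,

$$\mathcal C_{k-1}\subseteq\mathcal C_k+x\subseteq\mathcal C_{k+1}.$$

The average $g$ built from $\mathcal C_k$ thus equals one on $\mathcal C_{k-1}$ and zero off $\mathcal C_{k+1}$. Its variance is at least $\mathbb P_t(\mathcal C_{k-1})\,q_{k+1}(t)$. Now (10) and (11) give

$$q_k(t_1)\ge c_1(t_2-t_1)(\log n)\,q_{k+1}(t_2),\qquad c_1=c\,\psi_{11}(1/2).$$

Use this with $k=1$ on $[0,t/2]$ and with $k=2$ on $[t/2,t]$. The result is

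$$1-\mathbb P_t(\mathcal C(8n,4n))\le\frac{4}{(c_1t\log n)^2},$$

which is summable along powers of two.

By the Borel–Cantelli lemma, for every sufficiently large power of two $\ell$, the rectangle $[-2\ell,2\ell]\times[-\ell,\ell]$ and its rotation by a right angle are both crossed lengthwise. The horizontal crossing at scale $\ell$ meets the vertical one at scale $2\ell$, which meets the horizontal one at scale $4\ell$, and so on. Together they lie in an infinite cluster. ∎

*Proof of Theorem 1.* Suppose $\mu\succ\hat\mu$, and put $\nu=(\mu+\hat\mu)/2$. Then $\nu=\hat\nu$, $\nu(M)>0$, and $\mu\succ\nu_t$ for small $t>0$. By Lemma 6, $\bar R$ percolates under $\nu_t$. By Lemma 4, stress percolates under $\mu$, and hence so does rigidity.

Next we show that if $T$ percolates under a distribution, then $\bar R$ does not percolate under its reflection. Given $\varepsilon>0$, the box $[-n,n]^2$ meets an infinite cluster of $T$ with probability at least $1-\varepsilon$ when $n$ is large. By symmetry and positive correlation, it is joined within $[-3n,3n]^2$ to the right side of that square with probability at least $1-\varepsilon^{1/4}$. So for crossings by $T$ we have $\mathbb P(\mathcal C(n,3n))\to1$, and (8) gives $\mathbb P(\mathcal C(3n,n))\to1$.

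Four such long crossings form a circuit. With probability one, therefore, every finite set is surrounded by a circuit of $T(w)$. By Lemma 5 no path of $\bar R(w^*)$ crosses such a circuit, so $\bar R(w^*)$ does not percolate.

This settles the case $\hat\mu\succ\mu$. If $\mu=\hat\mu$, percolation of $T$ would exclude percolation of the larger set $\bar R$, so $T$ does not percolate.

In case (a), both $\mu\succ\hat\mu$ and $\bar j<2$ are equivalent to $\mu(4)>\mu(2)$. In case (b), both are equivalent to $z<1$. The reversed inequalities correspond in the same way, and (1) finishes the proof. ∎

*Proof of Theorem 2.* Let $p_c$ be the infimum of the $p$ at which $R$ percolates. For $p>p_c$, Lemma 4, applied with $\nu=\mu_{p'}$ and $p_c<p'<p$, shows that $T$ percolates. In the layer Theorem 1 gives $p_c=1/2$.

On the diamond skeleton we must check that $0<p_c<1$. The links $e$ for which all of $Q(e)$ has weight $M$ are stressed. They form a process with finite range of dependence, whose density tends to one as $p\to1$. Such a process dominates supercritical independent percolation once its density is high enough [25], so $p_c<1$.

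In the other direction, a component of $A^+$ with $n$ sites has at most $2n$ links, and its weight is at least $6(n-1)$. For $n\ge12$, at least $(2n-6)/3\ge n/2$ of its links therefore have weight above $m$. At most $C^n$ connected link sets with $n$ sites contain the origin. The probability that one of them has this property is at most $(4C)^n\mu_p(w>m)^{n/2}$. This is summable for small $p$, so $p_c>0$.

The count $S$ is additive over disjoint samples, and changes by at most 5 when a link is added. Cutting a large sample into equal boxes and using the law of large numbers shows that $s(p)$ exists. By (i) it is continuous and nondecreasing. Dividing (6) by the number of links gives

$$f-s=\bar j-2,\tag{12}$$

so $f$ also exists and is continuous, and by (i) it is nonincreasing. Lemma 2 gives $s=0$ for $p\le0$. It gives $f=0$ for $p\ge1$, because $F\le6|E\setminus A^+|$.

Both functions are strictly monotone on $[0,1]$. To see this, take $p<p'$ and vacate the slots in order of energy. With positive probability the last slot vacated in $Q(e)$ belongs to $e$ and has energy in $(p,p')$. Vacating it raises $S$, by Lemma 2 and (ii). With positive probability the same is true of the first slot vacated in $Q(e)$. Vacating that one lowers $F$, by Lemma 2, (i) and (6). Summing over $e$ gives $s(p')>s(p)$ and $f(p')<f(p)$.

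Finally, free and wired counts differ only by a surface term, so Lemma 5 gives $f(p)=s(1-p)$ in the layer. This proves (2). ∎

What changes when the network can avoid stress? Thorpe, Jacobs, Chubynsky and Phillips [11] observed that rejecting redundant constraints leaves the rigid clusters unchanged. With a finite cost $K$, the rejected constraints are merely postponed. The argument is a version of the greedy algorithm for matroids [26].

**Lemma 7.** *With probability one, every ground state of (3) has the same floppy-mode count and rigid links as $X_\lambda$, and the same redundancy count and stressed links as $X_{\lambda-K}$.*

*Proof.* Put $h(X)=|X|-S(X)$. By (i), both $S$ and $h$ increase with $X$, and by (6), $h+F$ is constant. We can write

$$H(X)=\int_\lambda^\infty|X\setminus X_p|\,dp-\int_{\lambda-K}^{\lambda}\bigl[|X\cap X_p|-S(X)\bigr]dp-\int_{-\infty}^{\lambda-K}|X\cap X_p|\,dp.$$

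The three integrands obey

$$|X\setminus X_p|\ge0,\qquad |X\cap X_p|-S(X)\le h(X\cap X_p)\le h(X_p),\qquad |X\cap X_p|\le|X_p|.\tag{13}$$

One configuration attains all these bounds on their respective ranges. Start with $X_{\lambda-K}$, examine the slots with energies in $(\lambda-K,\lambda]$ in increasing order, and vacate each one unless doing so would raise $S$. Then $S$ stays constant, and only the equality $h(X\cap X_p)=h(X_p)$ needs checking. It holds initially. An accepted slot raises the left side by one, while the right side rises by at most one and remains an upper bound. A rejected slot lies on a rigid link, which is also rigid in the larger random network, so neither side changes.

Every ground state must therefore give equality in (13) for almost every $p$ in the relevant ranges. With probability one no energy equals $\lambda$ or $\lambda-K$. Taking $p$ just above and below these two values yields

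$$X_{\lambda-K}\subseteq X\subseteq X_\lambda,\qquad S(X)=S(X_{\lambda-K}),\qquad F(X)=F(X_\lambda).$$

If $u\le w$ have the same $S$, then $A^-(u)$ is also optimal for $w$, and monotonicity forces $A^-(u)=A^-(w)$. Similarly, $F$ is the maximum of $6\rho(E)-6\rho(A)-w(E\setminus A)$, which has the same maximizers as $\phi_w$ and decreases with $w$. So if $u\le w$ have the same $F$, then $A^+(w)$ is optimal for $u$, and $A^+(u)=A^+(w)$. ∎

*Proof of Theorem 3.* By Lemma 7 and Theorem 2, the threshold for rigidity is $\lambda=p_c$ and the threshold for stress is $\lambda=p_c+K$. The identity (12) holds for any configuration, so the limiting composition is

$$\bar j(\lambda)=2+f(\lambda)-s(\lambda-K).$$

This function is continuous and nonincreasing. It is strictly decreasing near $p_c$, because $f$ is, and near $p_c+K$, because $s$ is strictly increasing. The two thresholds therefore correspond to the two distinct compositions (4), which separate the three phases.

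If $K\ge\max(p_c,1-p_c)$, then $\bar j_1=2+f(p_c)>2$ and $\bar j_2=2-s(p_c)<2$. In the layer, (2) turns (4) into $\bar j_{1,2}=2\pm\Delta$. By (1), $1/(\langle r\rangle-2)=\bar j+1/2$, which gives (5). ∎

The window has a simple interior when $K\ge1$. Below 12/5 the network is strictly free of stress. Above 12/5 it has zero density of floppy modes, and its unavoidable stress stays confined to finite islands until $r_2$ is reached. A phase of this second kind was studied for connectivity and anticipated for rigidity in [12]. It allows the window to extend above 2.40, as measured windows do [3], which (12) forbids for strictly stress-free networks.

How wide is the window? It closes as $K\to0$, and in the layer it saturates at $\Delta=s(1/2)$ for $K\ge1/2$. A square of four Ge–Ge bonds has $\phi=2$, and the black squares of a checkerboard share no links. Hence $s(1/2)\ge\pi_0^4/2$, where $\pi_0$ is the probability of a Ge–Ge bond at $p=1/2$. When the energies within a link are strongly correlated, $\pi_0$ approaches $1/2$, and the resulting lower bound on $r_2-r_1$ approaches 0.01. The width depends on the chemistry and on $K$, whereas the center at $\mathrm{GeSe}_4$ does not.

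Several questions remain open. The exact value 12/5 and the sum rule (5) use the duality of the layer and the stated conditions on the disorder, so they should not be expected to hold exactly in bulk glasses. On the diamond skeleton we have proved one transition without self-organization and two with it, but have not evaluated $p_c$. We have not decided whether rigidity percolates precisely at the threshold. Finally, (3) has been solved at zero temperature, and it says nothing yet about the thermal reversibility and slow aging observed inside the window.
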